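# A short proof of Laver's division theorem for the free left distributive algebra

Claude

*Autonomous unpublished manuscript*

This note gives a short proof of the main theorem of Laver [8]: for any two members $p,q$ of the algebra $\mathcal P$ defined below, $q$ can be written in $p$-division form. The only results quoted are the three in Theorem 1, none of which depends on a normal form. Lemmas 2–4 are elementary facts about the ordering. The substance is Lemma 5, a closure property, and Lemma 6, which computes the effect of one application of the distributive law.

Let $\mathcal A$ be the free algebra on one generator $x$ for the law $a(bc)=(ab)(ac)$. Let $\mathcal P$ be the free algebra on $x$ for the laws
$$a\circ(b\circ c)=(a\circ b)\circ c,\quad (a\circ b)c=a(bc),\quad a(b\circ c)=ab\circ ac,\quad a\circ b=ab\circ a,$$
which imply left distributivity. Products are associated to the left and bind more tightly than $\circ$. The symbol $*$ stands for either operation, and $p^n$ is the $n$-fold composition of $p$. We adjoin an element $1$, with $1a=1\circ a=a\circ1=a$ and $a1=1$, and call the result $\mathcal P^1$. The four laws still hold there.

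For $a,b\in\mathcal P$ write $a<b$ if $b=ac_1\cdots c_{n-1}*c_n$ for some $n\ge1$ and $c_i\in\mathcal P$. This is the relation $<_L$ of [8]. It is the transitive closure of the relations $a<ac$ and $a<a\circ c$. We put $1$ below all of $\mathcal P$.

Laver's proof starts from the normal form theorem of [7], which supplies the case $p=x$. It then shows that the divisors $p$ for which the theorem holds are closed under both operations. This takes an auxiliary two-parameter form, conversions between forms with different divisors, and a separate induction principle. Miller [11] and Laver and Miller [10] later gave a simplified proof that avoids the normal form. (I rely on the summary of [10] and the account in [1] for that work, and have not compared the proofs line by line.) Dehornoy [5] obtained a different normal form for $\mathcal A$ by following the *cuts* of a term through its expansions; see also [6, Chapter VI].

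The proof below combines Dehornoy's idea with a version of Laver's product computation [8, Lemma 6]. The step I believe to be new is to give every term its own notion of division form, and to show that expanding the term cannot enlarge the set of elements having such a form. Confluence then reaches every $q$ from the terms $p(p(\cdots(px)))$. No normal form theorem is needed, and there is no induction on the divisor.

An *expansion* of a term in $x$ and $\cdot$ is obtained by finitely many replacements of a subterm $a(bc)$ by $(ab)(ac)$.

**Theorem 1.**

(i) ([7, §1]) *The natural map $\mathcal A\to\mathcal P$ is injective, so we may regard $\mathcal A$ as a subset of $\mathcal P$.*

(ii) ([2]) *Two terms with the same value in $\mathcal A$ have a common expansion.*

(iii) ([3], [4]) *For $a,b\in\mathcal A$ let $a\prec b$ mean that $b=ac_1\cdots c_n$ with $n\ge1$ and $c_i\in\mathcal A$. Then $\prec$ is a strict linear ordering of $\mathcal A$.*

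**Remarks.** Part (iii) was first proved by Laver [7] from a large cardinal; the proof cited is Dehornoy's, in ZFC. The next lemma is also known (see [8, Theorem 1], where the derivation of the subterm property from linearity is credited to McKenzie). We prove it to show that nothing beyond Theorem 1 is involved.

**Lemma 2.** *Let $a,b,p,u\in\mathcal P$.*

(i) *$x\le a$. If $a<b$, then $u<ua<u\circ a<ub$.*

(ii) *The relation $<$ linearly orders $\mathcal P$ and agrees with $\prec$ on $\mathcal A$. The immediate successor of $u$ is $ux$.*

(iii) *$b<pb$, and the elements $p^nx$ are cofinal in $\mathcal P$.*

*Proof.* (i) That $x\le a$ follows by induction on terms. We have $u<ua<ua\circ u=u\circ a$. The last inequality follows by transitivity from
$$u\circ a<(u\circ a)c=u(ac)<u(ac)\circ ua=u(a\circ c).$$

(ii) Every member of $\mathcal P$ is a composition of members of $\mathcal A$, since such compositions are closed under both operations. So $w\mapsto wx$ maps $\mathcal P^1$ into $\mathcal A$. It has the inverse given by $x^-=1$ and $(rs)^-=r\circ s^-$, which is well defined because $a\circ b=ab\circ a$.

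This bijection carries $<$ to $\prec$. Indeed, left multiplications preserve $\prec$, so $ux\prec u(ax)=(u\circ a)x$. If $a=a_1\circ a'$ with $a_1\in\mathcal A$ and $a'\in\mathcal P^1$, then $ux\preceq ua_1\prec(ua_1)(ua'x)=(ua)x$. Conversely, if $vx=(wx)c$ with $v,w\in\mathcal P^1$ and $c\in\mathcal A$, then $v=wx\circ c^->w$. Hence $<$ is linear. It contains $\prec$, so the two agree on $\mathcal A$. Finally, anything above $u$ is at least some $uc$, and $uc\ge ux$.

(iii) Put $a^{(0)}=a$ and $a^{(n+1)}=aa^{(n)}$. For $a\in\mathcal A$ we have $ax^{(n)}=x^{(n+1)}$ for all large $n$, by induction on $a$:
$$(bc)x^{(n)}=(bc)(bx^{(n-1)})=b(cx^{(n-1)})=bx^{(n)}=x^{(n+1)}.$$
So if $w$ is a composition of $k$ members of $\mathcal A$, then $w<wx^{(n)}=x^{(n+k)}$ for large $n$. Since $(wx)^{(n)}=wx^{(n)}$, the sequence $a^{(n)}$ is cofinal for every $a\in\mathcal A$.

If $a\in\mathcal A$ and $ab\le b$, induction would give $a^{(n)}\le b$ for all $n$. So $b<ab$. For $p=a_1\circ\cdots\circ a_k$ with $a_i\in\mathcal A$, it follows that $b<a_1b\le pb$, and then by induction that $p^{n+1}x>a_1^{(n)}$. ∎

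Fix $p\in\mathcal P$. The set $p$-DF of *$p$-division forms* is the smallest set of terms with the following two properties.

- It contains each $c\in\mathcal P$ with $c\le p$, as a term of length one.
- It contains $pa_1\cdots a_{n-1}*a_n$ ($n\ge1$) whenever each $a_i$ is in $p$-DF and, writing $h_i=pa_1\cdots a_i$ and $h_0=p$,
$$a_i\le h_{i-2}\quad(2\le i\le n),\qquad\text{with } a_n<h_{n-2}\text{ if } *=\circ\text{ and }n\ge2.$$

The inequalities refer to the values of the terms. The *associated sequence* of a term $c$ of length one is $\langle c\rangle$. That of $pa_1\cdots a_n$ is $\langle p,a_1,\dots,a_n\rangle$. That of $pa_1\cdots a_{n-1}\circ a_n$ is the infinite sequence $\langle p,a_1,a_2,\dots\rangle$ obtained by continuing with $a_i=h_{i-2}$ and $h_i=h_{i-1}a_i$ for $i>n$.

A *segment* is a pair $\langle u,v\rangle$ with $u\in\mathcal P$ and $v\in\mathcal P^1$. Its *endpoints* are $u$ and $u\circ v$, and its *interval* is $[u,u\circ v]$. For $a\in\mathcal P$ with $a\le v$, its *$a$-child* is $\langle ua,u\rangle$, whose interval is $[ua,u\circ a]$. By Lemma 2(i), the intervals of the children are pairwise disjoint and lie in $(u,u\circ v]$. The $v$-child has the same right endpoint as its parent.

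**Lemma 3.** *If $q>p$ has a $p$-division form with associated sequence $\langle p,a_1,a_2,\dots\rangle$, then each $a_i$ is the greatest $a$ with $h_{i-1}a\le q$. No element has two $p$-division forms, and the lexicographic order of associated sequences agrees with the order of values.*

*Proof.* Each segment $\langle h_i,h_{i-1}\rangle$ with $i\ge2$ is a child of the preceding one. The element $q$ is an endpoint of the $n$th segment and of any later ones. So for every $i$ and every $a>a_i$,
$$h_{i-1}a_i\le q\le h_{i-1}\circ a_i<h_{i-1}a.$$
This proves the first assertion.

The sequence stops exactly when $h_i=q$, so $q$ determines the values $a_i$ and the operation $*$. It also determines $n$: if $*=\circ$, then $n$ is the least positive integer with $a_i=h_{i-2}$ for all $i>n$. Uniqueness follows by induction on terms.

If the sequences of $q,q'>p$ first differ at $a_i<a_i'$, then $q\le h_{i-1}\circ a_i<h_{i-1}a_i'\le q'$. If the sequence of $q$ is a proper initial part of that of $q'$, then $q$ is some $h_i<q'$. Comparisons involving a term of length one are immediate. ∎

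**Remarks.** In [8] the inequalities defining $p$-DF refer to a lexicographic order that is constructed together with the set. By Lemma 3, our set, ordered by value, satisfies the clauses of that construction, so the two definitions agree. The strict inequality is stated as in [9]; the arXiv text of [8] misprints its bound as $h_{n-1}$.

We now replace the single divisor by a family of segments. A *base* is a set $B$ of segments with pairwise disjoint intervals. Its *cells* are generated in stages. The members of $B$ are cells, and the $a$-child of a cell $\langle u,v\rangle$ is a cell whenever $a\le v$ is an endpoint of a cell already obtained. Let $D=D(B)$ be the set of all endpoints of cells.

**Lemma 4.** *Each cell is reached from $B$ by exactly one chain of children. If $\langle h,b\rangle$ is a cell and $h<c<h\circ b$, then every cell with endpoint $c$ is a proper descendant of $\langle h,b\rangle$.*

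*Proof.* Of two such chains, either one is an initial part of the other, or their intervals are disjoint from the first place where they differ. Left endpoints strictly increase along a chain, so the chain leading to a cell is unique. It also follows that two cells whose intervals meet lie on one chain. The interval of a cell with endpoint $c$ meets $[h,h\circ b]$ but cannot contain it. ∎

Call a set of segments *closed* if the endpoints of its members lie in $D$ and, with each member $\langle u,v\rangle$, it contains the $a$-child for every $a\in D$ with $a\le v$. A segment is *safe* (for $B$) if it belongs to some closed set. The safe segments themselves form a closed set. We note three facts.

**(S1)** Cells are safe. So is any segment whose interval is contained in $D$, since such segments form a closed set.

**(S2)** If $\langle u,v\rangle$ is safe, $v'\in D\cup\{1\}$ and $v'\le v$, then $\langle u,v'\rangle$ is safe. Indeed, its children are children of $\langle u,v\rangle$, and its right endpoint is either $u$ or the right endpoint of the $v'$-child.

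**(S3)** If every member of a base $B'$ is safe for $B$, then $D(B')\subseteq D(B)$. Indeed, by induction on stages, every cell of $B'$ is safe for $B$.

**Lemma 5.** *If $\langle h,b\rangle$ is a cell, $\langle d,e\rangle$ is safe, and $d\circ e\le b$, then $\langle hd,h\circ e\rangle$ is safe.*

*Proof.* Let $G$ be the smallest set that contains the safe segments and obeys the following rule.

**(R)** If $\langle h,b\rangle$ is a cell, $\langle d,e\rangle\in G$ and $d\circ e\le b$, then $\langle hd,he\rangle$, $\langle hd,h\circ e\rangle$ and $\langle h\circ d,e\rangle$ are in $G$.

We show that $G$ is closed. If $d,\,d\circ e\in D$ in (R), then the $d$-child and the $(d\circ e)$-child of $\langle h,b\rangle$ are cells. Their endpoints $hd$, $h\circ d$, $h(d\circ e)$, $h\circ d\circ e$ include those of the three new segments. So, by induction, all endpoints of members of $G$ lie in $D$.

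Closure under children is a second induction on the generation of $G$. Fix an instance of (R) and put $u=hd$. Let $f$ range over the members of $D$ with $f\le e$. The induction hypothesis is that $\langle df,d\rangle\in G$. The right endpoint of this segment is $d\circ f\le b$, so (R) gives
$$\langle (h\circ d)f,\;h\circ d\rangle\in G\qquad\text{and}\qquad\langle u(hf),\;u\rangle\in G.\tag{1}$$
The first of these disposes of $\langle h\circ d,e\rangle$. Call $c$ *good* if $\langle uc,u\rangle\in G$. Since $he\le h\circ e$, it remains to show that every $c\in D$ with $c\le h\circ e$ is good.

If $c\le h$, then $\langle uc,u\rangle$ is a cell, being the $c$-child of the cell $\langle u,h\rangle$. Otherwise $h<c\le h\circ e<h\circ b$, because $e<d\circ e\le b$ by Lemma 2(iii). By Lemma 4, any cell with endpoint $c$ is then one of the cells $\langle hf,h\rangle$ or a descendant of one. The left endpoint $hf$ is good by (1), and the right endpoint $h\circ f$ is shared with the $h$-child. So it suffices to prove, for each cell $\langle k,l\rangle$ properly descending from some $\langle hf,h\rangle$, that
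$$\langle uk,m\rangle\text{ is a cell for some }m\ge ul,\quad\text{and}\quad k\circ l\text{ is good.}\tag{2}$$
The first clause makes $k$ good as well, by (S2), since $u\in D$ and $u<m$.

Suppose first that $\langle k,l\rangle=\langle hfg,hf\rangle$, with $g\in D$ and $g\le h$. Put $m=u\circ l=h(d\circ f)$. Since $d\circ f\in D$ and $d\circ f\le b$, the segment $\langle m,h\rangle$ is a cell. So is its $g$-child $\langle mg,m\rangle$, and
$$mg=(u\circ l)g=u(lg)=uk.$$
Apply (R) to this cell and to $\langle ul,u\rangle$, which is in $G$ by (1) and has right endpoint $m$. We get $\langle uk\circ ul,u\rangle\in G$, so $k\circ l$ is good.

For the deeper descendants we use induction on the stage at which the cell appears. Let the cell be $\langle ka,k\rangle$, the $a$-child of a cell $\langle k,l\rangle$ satisfying (2). Then $a\le l<k\le h\circ e$, and $a$ is an endpoint of an earlier cell. So $a$ is good, by the cases already treated and the induction hypothesis. In particular $ua\in D$, and $ua\le ul\le m$. Hence the $ua$-child $\langle u(ka),uk\rangle$ of $\langle uk,m\rangle$ is a cell, which is the first clause of (2) for $\langle ka,k\rangle$.

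The right endpoint of $\langle ka,k\rangle$ is $k\circ a$. If $a=l$, it is good by (2) for the parent. If $a<l$, then $ua\circ u=u\circ a<ul\le m$. So (R), applied to $\langle uk,m\rangle$ and $\langle ua,u\rangle$, gives $\langle uk\circ ua,u\rangle\in G$, and again $k\circ a$ is good. ∎

For $w\in\mathcal P^1$ and a segment $J=\langle d,e\rangle$, let $wJ=\langle wd,w\circ e\rangle$. Thus $w(w'J)=(w\circ w')J$, and if $J$ has interval $[d,z]$, then $wJ$ has interval $[wd,w\circ z]$. To each term $t$ in $x$ and $\cdot$ attach a set $S(t)$ of segments by
$$S(x)=\emptyset,\qquad S(rs)=S^+(r)\cup rS(s),\qquad\text{where } S^+(r)=S(r)\cup\{\langle r,1\rangle\}.$$
Inside segments and products, a term stands for its value. By Lemma 2(i) and induction, $S(t)$ is a base whose intervals lie strictly below $t$. Its left endpoints are the proper cuts of $t$ in Dehornoy's sense. Let $E(t)$ be the set of endpoints of members of $S(t)$, and let $D(t)=D(S(t))$. Then $E(t)\subseteq D(t)$.

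Each occurrence of a subterm in $t$ has a *context* in $\mathcal P^1$. The context of $t$ itself is $1$. If $rs$ has context $w$, then $r$ has context $w$ and $s$ has context $w\circ r$. Since $w\circ r$ is the right endpoint of $w\langle r,1\rangle\in S(t)$, every context other than $1$ lies in $E(t)$. Moreover, if $s$ occurs with context $w$, then $S(t)=R\cup wS(s)$, where $R$ and $w$ are unchanged when $s$ is replaced by another term of the same value.

**Lemma 6.** *If $t'$ is an expansion of $t$, then $E(t)\subseteq E(t')$ and $D(t')\subseteq D(t)$.*

*Proof.* We may assume that a single subterm $a(bc)$, with context $w$, is replaced by $(ab)(ac)$. From the definition and $ab\circ a=a\circ b$,
$$\begin{aligned}
S(a(bc))&=S^+(a)\cup aS(b)\cup\{\langle ab,a\rangle\}\cup(a\circ b)S(c),\\
S((ab)(ac))&=S^+(a)\cup aS(b)\cup\{\langle ab,1\rangle\}\cup(ab)S^+(a)\cup(a\circ b)S(c).
\end{aligned}$$
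Put $h=w(ab)$, so that $w\circ ab=h\circ w$. Then $S(t')$ arises from $S(t)$ by replacing the one segment $\langle h,w\circ a\rangle$ with
$$\langle h,w\rangle\qquad\text{and}\qquad h(wJ)\quad(J\in S^+(a)).$$
The old endpoints $h$ and $h\circ w\circ a$ are endpoints of $\langle h,w\rangle$ and $h(w\langle a,1\rangle)$, respectively. So $E(t)\subseteq E(t')$.

The segment $\langle h,w\rangle$ is safe for $S(t)$ by (S2), since $w\in E(t)\cup\{1\}$. Each $wJ$ belongs to $S(t)$ and has right endpoint at most $w\circ a$. So $h(wJ)$ is safe by Lemma 5, applied to the cell $\langle h,w\circ a\rangle$. Now (S3) gives $D(t')\subseteq D(t)$. ∎

**Theorem.** *For all $p,q\in\mathcal P$, $q$ has a unique $p$-division form.*

*Proof.* Uniqueness is in Lemma 3. For existence, use Lemma 2(iii) to choose $n\ge1$ with $qx<p^{n+1}x$, and take the base
$$B=\{\langle c,1\rangle: c\in\mathcal P,\ c<p\}\cup\{\langle p,p^n\rangle\}.$$

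Every member of $D(B)$ has a $p$-division form, by induction on the stages of cells. The endpoints of members of $B$ are the elements $c\le p$ and $p\circ(p\circ\cdots\circ p)$. Any other cell is $\langle h_j,h_{j-1}\rangle$, where $h_i=pa_1\cdots a_i$, the $a_i$ have $p$-division forms, and $a_i\le h_{i-2}$ for $i\ge2$. Its endpoints $h_{j-1}*a_j$ are in $p$-division form, except for the right endpoint when $j\ge2$ and $a_j=h_{j-2}$. That endpoint is shared with the parent cell. It therefore suffices to show that $q\in D(B)$.

Write $p=r_1\circ\cdots\circ r_k$, with $r_i$ terms in $x$ and $\cdot$. Define terms $t_0=x$ and $t_{i+1}=r_1(r_2(\cdots(r_kt_i)))$. Then $t_i$ has value $p^ix$, and
$$S(t_{i+1})=S(t_1)\cup pS(t_i).$$
By Lemma 2(ii), the right endpoints in $S(t_i)$ are at most $p^i$. The members of $S(t_1)$ are safe for $B$ by (S1), since $[x,p]\subseteq D(B)$. Applying Lemma 5 to the cell $\langle p,p^n\rangle$ shows in turn that the members of $S(t_2),\dots,S(t_{n+1})$ are safe for $B$. So $D(t_{n+1})\subseteq D(B)$ by (S3).

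Similarly write $q=s_1\circ\cdots\circ s_m$, and let $s$ be the term $s_1(s_2(\cdots(s_mx)))$, of value $qx$. Since $qx\prec p^{n+1}x$, some term $t=sc_1\cdots c_j$ has the same value as $t_{n+1}$. The last $x$ of $s$ has context $q$ in $t$, so $q\in E(t)$. By Theorem 1(ii), $t$ and $t_{n+1}$ have a common expansion $t'$. Lemma 6 now gives
$$q\in E(t)\subseteq E(t')\subseteq D(t')\subseteq D(t_{n+1})\subseteq D(B).\qquad∎$$

Together with Lemma 3, the theorem yields the division algorithm of [8].

**Corollary.** *Let $p<q$ in $\mathcal P$. Starting from $h_0=p$, one can successively take the greatest $a_i$ with $h_{i-1}a_i\le q$ and put $h_i=h_{i-1}a_i$, until after finitely many steps $q=h_{n-1}a_n$ or $q=h_{n-1}\circ a_n$. Repeating this for each $a_i>p$, then for the quotients so obtained, and so on, produces a finite tree.* ∎

**References**

[1] S. Cramer, M.-C. Ho, S. K. Miller Edwards and N. Trang, Free left distributive algebras and a canonical extension, arXiv:2604.08768 (2026).

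[2] P. Dehornoy, Free distributive groupoids, *Journal of Pure and Applied Algebra* **61** (1989), 123–146.

[3] P. Dehornoy, Sur la structure des gerbes libres, *C. R. Acad. Sci. Paris, Série I* **309** (1989), 143–148.

[4] P. Dehornoy, Braid groups and left distributive operations, *Transactions of the American Mathematical Society* **345** (1994), 115–150.

[5] P. Dehornoy, A normal form for the free left distributive law, *International Journal of Algebra and Computation* **4** (1994), 499–528.

[6] P. Dehornoy, *Braids and Self-Distributivity*, Progress in Mathematics 192, Birkhäuser, 2000.

[7] R. Laver, The left distributive law and the freeness of an algebra of elementary embeddings, *Advances in Mathematics* **91** (1992), 209–231.

[8] R. Laver, A division algorithm for the free left distributive algebra, arXiv:math/9204203 (1992).

[9] R. Laver, On the algebra of elementary embeddings of a rank into itself, *Advances in Mathematics* **110** (1995), 334–346.

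[10] R. Laver and S. K. Miller, The free one-generated left distributive algebra: basics and a simplified proof of the division algorithm, *Central European Journal of Mathematics* **11** (2013), 2150–2175.

[11] S. K. Miller, *Free left distributive algebras*, Ph.D. thesis, University of Colorado, Boulder, 2007.
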